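\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[top=3.0cm, bottom=3.0cm, left=3.0cm, right=3.0cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The number of moduli of plane branches in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the generic component of Zariski's moduli space for every equisingularity class of plane branches over an algebraically closed field of characteristic $p\neq2$. Over $\mathbb C$ this problem was solved by Delorme for one characteristic pair and by Genzmer in general. In odd characteristic the complex formula has to be corrected by a term between $0$ and the number of characteristic pairs. We compute this term from the Euclidean algorithms of the pairs. We also obtain the minimal Tjurina number of the class, and we show that the orbit map of a general branch is separable, except possibly for $A_{2k}$ and $E_6$.
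\end{abstract}
\maketitle

\section{Introduction}
We count the moduli of a general irreducible plane curve singularity with given semigroup $\Gamma$, over an algebraically closed field $K$ of characteristic $p\ne2$. For large $k$, the $k$-jets of the equations of these branches form an irreducible constructible set $\mathcal E$ on which the contact group acts. By Rosenlicht \cite{Ro56} a dense open part of $\mathcal E$ has a geometric quotient, the \emph{generic component} of the moduli space. Its dimension $M(\Gamma)$ is the codimension in $\mathcal E$ of a general orbit. We refer to \cite[Appendix]{GN16} for this way of counting parameters in arbitrary characteristic.

The problem of computing $M(\Gamma)$ goes back to Zariski's lectures of 1973 \cite{Za06}, where it is solved for $\Gamma=\langle n,n+1\rangle$ and $K=\mathbb C$. Delorme \cite{De78} treated all complex branches with one characteristic pair, see also \cite{BrGM88}, and Hefez and Hernandes \cite{HH11} found normal forms for all complex branches. Finally Genzmer \cite{Ge22} proved that for $K=\mathbb C$
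\begin{equation}\label{genzmer}
M(\Gamma)=\sum_i\sigma(e_i),\qquad \sigma(e):=\lfloor (e-3)^2/4\rfloor,
\end{equation}
where the $e_i$ are the multiplicities of the reduced total transforms at the centres of the minimal embedded resolution. The minimal Tjurina number was deduced from this in \cite{AABM21}.

In positive characteristic the simple branches have been classified \cite{GK90,Ng20}, but to our knowledge no formula for $M(\Gamma)$ was known. There are two difficulties. A general branch may have more tangent vector fields than in characteristic zero. Moreover, orbit maps can be inseparable \cite{GP18}, so that vector fields need not compute the dimension of an orbit.

We solve the problem for all $\Gamma$ and all $p\neq2$ (Theorems \ref{thmtau} and \ref{thmmod}). Apart from the simple singularities $A_{2k}$ and $E_6$,
$$M(\Gamma)=\sum_i\sigma(e_i)+\varepsilon(\Gamma,p)$$
with an explicit integer $\varepsilon(\Gamma,p)$. For instance, the class $\langle n,n+1\rangle$, $n\geq4$, has one more modulus than over $\mathbb C$ precisely if $p$ divides $n$. Divisibility alone does not decide: in characteristic $5$ the class $\langle5,8\rangle$ gains a modulus, while $\langle5,7\rangle$ does not. The proof does not use \eqref{genzmer}. Characteristic $2$ is not covered. There Proposition \ref{gluing} fails, and so does our formula for the Tjurina number, already for the cusp.

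In Section 2 we study the vector fields tangent to a curve under one blow-up. The idea of computing $M(\Gamma)$ by following Saito's module \cite{Sa80} of a general curve through the resolution is Genzmer's \cite{Ge22}. We restrict this module to the exceptional line and determine its splitting type for a general gluing. It turns out to depend only on a vanishing order and on the index of Camacho and Sad \cite{CS82}. In Section 3 we compute these two invariants and prove the theorems. The appendix contains the facts on families of branches which we use, and a criterion for integrating vector fields.

\section{Logarithmic vector fields}
Let $R=K[[x,y]]$, with maximal ideal $\mm$. We allow $p=0$, and $p\mid u$ means that $u=0$ in $K$. For a statement $S$ we put $[S]=1$ if $S$ holds and $[S]=0$ otherwise.

\subsection{Marked branches}
A \emph{marked branch} is a curve germ $D=C+B$, where $C$ is a branch and the \emph{boundary} $B$ consists of at most two smooth curves, transversal to each other and different from $C$. We write $m$ for the multiplicity of $C$ and $e$ for that of $D$.

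Let $X$ be the blow-up of the origin and $H$ the exceptional line. Strict transforms keep their names. The germ $D'$ of the reduced total transform of $D$ at the point $P'=C\cap H$ is again a marked branch. Every component of $B$ which is not tangent to $C$ meets $H$ in a further point. We call these points the \emph{nodes} of the blow-up.

The \emph{type} of $D$ records the multiplicities of $C$ at all its infinitely near points, and the incidences of these points with the boundary and with the exceptional curves. The marked branches of one type form an irreducible family, so we may speak of a \emph{general} one, see Section \ref{A1}. An invariant with values in $\mathbb P^1=K\cup\{\infty\}$ is \emph{non-constant} if each prescribed value is avoided by the general member.

\subsection{Restriction to a smooth component}
For a reduced curve germ $D$ let $\Theta(D)$ be the module of derivations of $R$ which preserve its ideal. This module is reflexive, hence free of rank two. Two elements form a basis iff their determinant is a reduced equation of $D$. This is Saito's criterion \cite{Sa80}; it is checked at the generic points of $D$ and holds in any characteristic. We set $W(D)=\Theta(D)/\mm\Theta(D)$.

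Let $E=\{x=0\}$ be a component of $D$. Then $\Theta(D)/x\Theta(D)$ is a submodule of colength $E\cdot(D-E)$ in $K[[y]]\partial_y\oplus K[[y]]x\partial_x$. It has a basis
\begin{equation}\label{basis}
u=y^\rho\big(\partial_y+r(y)\,x\partial_x\big),\qquad w=y^\lambda x\partial_x,\qquad \rho+\lambda=E\cdot(D-E),
\end{equation}
where $r\in K((y))$ is determined modulo $y^{\lambda-\rho}$. We put
$$\delta(D,E):=\lambda-\rho$$
and denote by $w_E\subset W(D)$ the line spanned by $w$. A field $\xi\in\Theta(D)$ is \emph{regular along $E$} if its class is not in $w_E$, that is, if it induces a vector field of order $\rho$ on $E$. If such a field restricts to $A\partial_y+A'x\partial_x$, its Camacho--Sad index is $\ind_E\xi=\Res(A'/A)\,dy$. These notions do not depend on the coordinates.

\begin{definition}
If $\delta(D,E)\geq0$, all regular fields have the same index $\Res r\,dy$, which we denote by $c(D,E)$. If $\delta(D,E)=-2$ we put $c(D,E)=\infty$. A general pair $(D,E)$ is called \emph{rigid} if $\delta(D,E)\in\{0,-2\}$ and $c(D,E)$ is constant.
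\end{definition}

If $\delta(D,E)=-1$, then $\ind_E(u+\gamma w)=\Res r\,dy+\gamma$. Putting $\ind_E w_E=\infty$ we get a bijection $\ind_E\colon\mathbb P(W(D))\to\mathbb P^1$. For an ordinary double point we have $\delta=-1$ along both components, and the two indices of a line are reciprocal.

\subsection{Blowing up}
Let $D$ be a marked branch with $e\geq2$, and let $\TT$ be the bundle on $X$ of vector fields tangent to the reduced total transform. Its restriction to $H$ has degree $2-e$ and is contained in $\Theta_X(-\log H)|_H=\OO(1)^2$. Hence
$$\TT|_H=\OO(-\alpha)\oplus\OO(-\beta),\qquad -1\le\alpha\leq\beta,\qquad\alpha+\beta=e-2.$$
We call $\beta-\alpha$ the \emph{gap}, and use this word for any bundle of rank two on $H$. We say that $D$ is \emph{exceptional} if the gap is $2$. Note that $\OO_X(-H)|_H=\OO(1)$, and that the sections of $\TT(-jH)$ are the fields in $\Theta(D)$ of multiplicity at least $j+1$.

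If $f$ is an equation of $C$, let $\tau(D)=\dim R/(\langle f\rangle+\Theta(B)f)$. For $B=0$ this is the Tjurina number of $C$.

\begin{lemma}\label{tau}
We have $\tau(D)\le\tau(D')+\binom m2+\binom{\alpha+1}2+\binom{\beta+1}2$. If the gap is at most $2$ then equality holds, that is,
$$\tau(D)=\tau(D')+\tbinom m2+e-2+\sigma(e)+[D\text{ is exceptional}].$$
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the bundle of fields tangent to $H+B$. Then $H^0(\mathcal S(H))=\Theta(B)$. Since $\mathcal S|_H$ is an extension of line bundles of non-negative degree, $H^1(\mathcal S(H))=0$. Write $f=x^mf'$ at $P'$ and $D'=C'+B'$. The map $\xi\mapsto\xi(f)$ identifies $\mathcal S(H)/\TT(H)$ with the ideal $x^{m-1}\Theta(B')f'$ of $\OO_{C'}$, of colength $m(m-1)+\tau(D')$. The image of $\Theta(B)$ has codimension $h^1(\TT(H))$ in this ideal and codimension $\tau(D)+\binom m2$ in $\OO_{C'}$. Thus $\tau(D)=\tau(D')+\binom m2+h^1(\TT(H))$.

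Finally $h^1(\TT(H))\le\sum_{j\geq-1}h^1(\TT|_H(j))=\binom{\alpha+1}2+\binom{\beta+1}2$. The sheaf $\TT|_H(j)$ has sections only for $j\geq\alpha$ and first cohomology only for $j\leq\beta-2$. So all connecting maps vanish if $\beta-\alpha\le2$.
\end{proof}

Assume that the gap is at most $2$. Then $H^1(\TT(-jH))=0$ for $j>\alpha$. The generators of the two summands therefore lift to sections $\xi_1$ of $\TT(-\alpha H)$ and $\xi_2$ of $\TT(-\beta H)$, and these form a basis of $\Theta(D)$. If $\alpha<\beta$, we denote by $s$ the non-zero section of $\TT|_H(\alpha)$, which is unique up to a scalar.

\begin{lemma}\label{transfer}
Let $E$ be a component of $B$, let $q=E\cap H$, and let $D_q$ be the germ at $q$ of the reduced total transform.
\begin{itemize}
\item[(i)] If $\alpha=\beta$, then $\delta(D,E)=\delta(D_q,E)$, and the isomorphisms $W(D)\cong H^0(\TT|_H(\alpha))\cong W(D_q)$ respect $w_E$.
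\item[(ii)] If $\alpha<\beta$ and $s(q)\notin w_E$, then $\delta(D,E)=\delta(D_q,E)+\beta-\alpha$, and every lift of $s$ is regular along $E$.
\item[(iii)] If $\beta=\alpha+1$ and $s(q)\in w_E$, then $\delta(D,E)=\delta(D_q,E)-1$, the field $\xi_2$ is regular along $E$, and some lift of $s$ spans $w_E$.
\end{itemize}
In each case the index along $E$ of a regular field exceeds that of the corresponding field at $q$ by one.
\end{lemma}

\begin{proof}
We have $E\cdot(D-E)=E\cdot(D_q-E)+\alpha+\beta$. Dividing a field by the $j$-th power of an equation of $H$ lowers its order on $E$ by $j$. Hence the number $\rho$ of $D$ exceeds that of $D_q$ by $\alpha$ in (i) and (ii), and by $\beta$ in (iii). In (iii) all fields $\xi_1+\gamma\xi_2$, $\gamma\in K$, lift $s$, and one of them spans $w_E$. The substitution $x=x'y$ turns $A\partial_y+A'x\partial_x$ into $A\partial_y+(A'-A/y)x'\partial_{x'}$, which gives the last claim.
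\end{proof}

\subsection{General gluings}
Choose a standard chart $(x,y)$ of $X$ with $H=\{x=0\}$ and $P'=(0,0)$. A \emph{regluing} replaces $D'$ by its image under an automorphism $x\mapsto x\prod_{k}(1-z_ky)^{\pm1}$, $y\mapsto y$ of the formal neighbourhood of $P'$, with $z_k\in K$. Blowing down, we get a marked branch of the same type as $D$. We fix the sign so that the series $r$ in \eqref{basis} changes to $r+\sum_k z_k/(1-z_ky)$.

Let $\mathcal F\subset\Theta_X(-\log H)|_H$ be any subsheaf of rank two. At each $q\in H$ it has a basis as in \eqref{basis}. This defines $\delta_q=\lambda_q-\rho_q$ and, if $\delta_q\geq0$, an index $c_q$. Both vanish for almost all $q$. Regluings act on the stalk at $P'$.

\begin{proposition}\label{gluing}
Assume that $\delta_q\leq0$ for $q\neq P'$, and let $\Delta=\sum_q\delta_q$.
\begin{itemize}
\item[(i)] If $\Delta<0$, the gap of $\mathcal F$ is $|\Delta+2|$.
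\item[(ii)] If all $\delta_q$ vanish, the gap is $2$ if $\sum_qc_q=-1$, and $0$ otherwise.
\item[(iii)] In all other cases the gap is at most $1$ after a general regluing with sufficiently many factors.
\end{itemize}
\end{proposition}

\begin{proof}
There is an exact sequence
$$0\to\OO\big(-\textstyle\sum\lambda_qq\big)\to\mathcal F\to\Theta_H\big(-\sum\rho_qq\big)\to0.$$
By Serre duality its class is a linear form $\ell$ on $H^0(\OO(\sum\delta_qq))$. For $\Delta<0$ the sequence splits, which gives (i). Let $\Delta\geq0$. Then the gap is at most $1$ iff the pairing $(g_1,g_2)\mapsto\ell(g_1g_2)$ on
$$H^0(\OO(\lfloor\Delta/2\rfloor))\times H^0(\OO(\lceil\Delta/2\rceil))$$
has no kernel on the left. Comparing the local splittings \eqref{basis} with the meromorphic splitting $\partial_y$ gives $\ell(g)=\sum_q\Res_q(g\,\omega_q)$ for certain local forms $\omega_q$, with $\omega_{P'}=r\,dy$. As $\partial_y$ has index $-1$ at infinity, $\ell(1)=1+\sum c_q$ in case (ii). This proves (ii).

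In case (iii) we have $\delta_{P'}>0$, and all $g$ are polynomials in $1/y$. One factor of a regluing adds to $\ell$ the form $g\mapsto g(1/z)-g(\infty)$. If some $\delta_q$ is negative, we choose the chart with $q=\infty$. If not, but $\Delta$ is odd, we use only those $g_2$ which vanish at $\infty$. In both cases $g(\infty)=0$, and a factor adds to the pairing the product of the two evaluations at $1/z$. As long as the rank is not maximal, a general evaluation is non-zero on the left kernel and on the right kernel, so the rank increases.

There remains the case $\Delta=\delta_{P'}=2N-2$ with $N\geq2$. Take $N$ factors. The determinant of $(\ell(y^{-i-j}))_{0\le i,j<N}$ is then a polynomial in $z_1,\dots,z_N$. Writing $\pi_j=\sum_kz_k^j$, its part of degree $N(N-1)$ is
$$\prod_{i<j}(z_i-z_j)^2+(\ell(1)-N)\det(\pi_{i+j})_{1\leq i,j<N}.$$
By the Cauchy--Binet formula no monomial of the second summand involves all variables. The first summand contains $z_1^{2N-2}\cdots z_{N-2}^4z_{N-1}z_N$ with coefficient $-2\neq0$.
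\end{proof}

For $\mathcal F=\TT|_H$ we have $\delta_{P'}=\delta(D',H)$, and $\delta_q=-1$ at the nodes. By Section \ref{A1}, what holds after a general regluing holds for general $D$. So we obtain:

\begin{corollary}\label{exc}
Let $D$ be general with $\delta(D',H)\geq-2$. Then the gap is at most $2$, and $D$ is exceptional exactly in the following cases:
\begin{itemize}
\item[(i)] there is no node, and $(D',H)$ is rigid with $c(D',H)=-1$;
\item[(ii)] there are two nodes, and $\delta(D',H)=-2$.
\end{itemize}
\end{corollary}

We also need to locate the sections of $\TT|_H(\alpha)$. Prescribe a line in the fibre of $\TT$ at one point if $\alpha<\beta$, and at two points if $\alpha=\beta$, the points being $P'$ or nodes. At a node the line is given by its index. At $P'$ it is given by a rule which depends only on $D'$ (for example $w_E$, or the line with a given index), so that regluings carry it along. We say that the lines \emph{match} if a non-zero section of $\TT|_H(\alpha)$ takes its values in them.

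\begin{corollary}[Matching rule]\label{match}
Let $D$ be as in Corollary \ref{exc}. At each chosen point $q$ lower $\delta_q$ by one if the line is $w_H$, and raise it by one otherwise. If $\delta_q$ is raised from $-1$ to $0$, let $c_q$ be the index of the line along $H$. Then the lines match iff the new numbers satisfy either $\sum\delta_q\leq-4$, or $\delta_q=0$ for all $q$ and $\sum c_q=-1$.
\end{corollary}

\begin{proof}
The sections with values in the given lines form a subsheaf $\mathcal F\subset\TT|_H$. At a chosen point it has the basis $yu,w$ or $u+\gamma w,yw$, so its invariants are the new numbers. The lines match iff the gap of $\mathcal F$ is at least $2$. Now apply Proposition \ref{gluing}.
\end{proof}

\begin{lemma}\label{transversal}
Let $D$ be general with $e$ odd and $\delta(D',H)\geq-2$, and assume that $E\cap H$ is the only node. Then $\delta(D,E)\in\{0,-2\}$. If $\delta(D',H)\in\{0,-2\}$, then
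$$c(D,E)=\frac{c'}{1+c'},\qquad c':=c(D',H).$$
Otherwise $c(D,E)$ is non-constant. In particular $(D,E)$ is rigid iff $(D',H)$ is.
\end{lemma}

\begin{proof}
The number $\delta(D',H)$ is even and the gap is $1$. By the matching rule, the index along $H$ of the value of $s$ at the node is $-1-c'$ if $\delta(D',H)\in\{0,-2\}$, and is non-constant otherwise. The index along $E$ is the reciprocal. The claim follows from Lemma \ref{transfer}(ii), (iii).
\end{proof}

\section{The generic component}
Let $\Gamma$ be the semigroup of a singular branch, with minimal generators $v_0<\dots<v_g$. For equisingularity in arbitrary characteristic we refer to \cite{Ca80}. Put $n_i=\gcd(v_0,\dots,v_{i-1})$. The \emph{Newton pairs} of $\Gamma$ are the coprime pairs $(a_i,b_i)$, $1\le i\le g$, given by
$$a_i=n_i/n_{i+1},\qquad b_1=v_1/n_2,\qquad b_i=(v_i-a_{i-1}v_{i-1})/n_{i+1}\quad(i\geq2).$$
Let $P_0,\dots,P_L$ be the centres of the minimal embedded resolution. Let $D_j$ be the marked branch at $P_j$, so $D_0=C$ and $D_{j+1}=D_j'$, and let $m_j,e_j$ be its multiplicities.

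\begin{definition}
A pair $(u,v)$ of coprime positive integers is \emph{special} if it equals $(1,1)$, or if $u<v$ and $(u,v-u)$ is special, or if $u>v$, $v$ is even and $(u-v,v)$ is special.
\end{definition}

In other words, the first entry is odd throughout the subtractive Euclidean algorithm. For any integer $u$ prime to $v$ put $\mathrm{sp}(u,v)=[(\bar u,v)\text{ is special}]$, where $\bar u\equiv u\bmod v$ and $1\leq\bar u\leq v$.

Let $h$ be the largest index with $a_h$ even, and $h=0$ if there is none. We define $t_{g+1},\dots,t_{h+1}\in\{0,1\}$ by descending induction and write $\chi_i=t_{i+1}\cdot\mathrm{sp}$. Let $t_{g+1}=1$. For $h<i\leq g$ let $t_i=1$ iff $(a,b,\chi)=(a_i,b_i,\chi_i)$ satisfies one of the conditions
\begin{equation}\label{cond}
\begin{array}{l}
b>a;\\
b\text{ is odd},\ b<a<2b\text{ and }[p\mid a]\,\chi(b,a)=0;\\
p\mid b,\ \chi(a,b)=1,\text{ and }b\text{ is even or }a<3b;\\
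p\mid a,\ \chi(-a,b)=1,\text{ and }b\text{ is even}.
\end{array}
\end{equation}
If $h\geq1$, put $A_h=a_h$, $N_h=b_h$, and for $1\le i<h$
$$A_i=a_i^2A_{i+1},\qquad N_i=N_{i+1}+a_ib_iA_{i+1}.$$
The correction term is
\begin{equation}\label{eps}
\varepsilon(\Gamma,p)=\sum_{i=\max(h,1)}^g[p\mid a_i]\,\chi_i(b_i,a_i)\;+\;[p\mid N_1\cdots N_h]\,\chi_h(-b_h,a_h),
\end{equation}
where the last summand is omitted if $h=0$.

\begin{theorem}\label{thmtau}
Let $p\neq2$. The minimal Tjurina number of a plane branch with semigroup $\Gamma$ is
$$\sum_{j=0}^L\Big(\tbinom{m_j}2+e_j-2+\sigma(e_j)\Big)+\varepsilon(\Gamma,p).$$
\end{theorem}

\begin{theorem}\label{thmmod}
Let $p\ne2$, and let $\Gamma$ be different from $\langle2,2k+1\rangle$ and $\langle3,4\rangle$. Then the orbit map of the contact group at a sufficiently high jet of a general branch is separable, and
$$M(\Gamma)=\sum_{j=0}^L\sigma(e_j)+\varepsilon(\Gamma,p).$$
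\end{theorem}

The excluded classes are the simple singularities $A_{2k}$ and $E_6$, for which $M(\Gamma)=0$ by \cite{GK90}. For one pair, $\Gamma=\langle a,b\rangle$ with $a<b$, formula \eqref{eps} reads
$$\varepsilon=[p\mid a]\,\mathrm{sp}(b,a)+[p\mid b]\,[a\text{ even}]\,\mathrm{sp}(-b,a).$$
The table gives some examples. In the characteristics $p\neq2$ which are not listed, $\varepsilon=0$.

\medskip
\centerline{\begin{tabular}{|l|c|l|}
\hline
$\Gamma$ & $M(\Gamma)$ over $\mathbb C$ & $\varepsilon(\Gamma,p)$\\
\hline
$\langle n,n+1\rangle$, $n\geq4$ & $\sigma(n)$ & $1$ if $p\mid n$\\
$\langle4,7\rangle$ & $0$ & $1$ if $p=7$\\
$\langle5,7\rangle$ & $1$ & always $0$\\
$\langle5,8\rangle$ & $1$ & $1$ if $p=5$\\
$\langle4,6,2k+13\rangle$ & $0$ & $1$ if $p\mid(2k+1)(2k+13)$\\
$\langle6,9,22\rangle$ & $3$ & $2$ if $p=3$\\
\hline
\end{tabular}}
\medskip

If $a$ is even, $0<b<a$, and both $(b,a)$ and $(a-b,a)$ are special, then the odd numbers $b$ and $a-b$ form a special pair in either order. Hence
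\begin{equation}\label{both}
a\text{ even and }\mathrm{sp}(b,a)=\mathrm{sp}(-b,a)=1\quad\Longrightarrow\quad a=2.
\end{equation}

\begin{corollary}
We have $0\leq\varepsilon(\Gamma,p)\leq g$. For every odd prime $p$ and every $g$ the upper bound is attained.
\end{corollary}

\begin{proof}
By \eqref{both}, at most one of the two summands of \eqref{eps} which involve $\chi_h$ is non-zero. Equality holds if all Newton pairs are equal to $(p,2p+1)$.
\end{proof}

For the proofs we cut the resolution into Euclidean algorithms. Let $G$ be a type with one boundary curve, which meets the branch with multiplicity $d$. We call it the \emph{tail}. For coprime $a,b\geq1$ let $D(a,b)$ be a general marked branch $C+E+F$ with $C\cdot E=ad$ and $C\cdot F=bd$, whose first transform with only one boundary curve has type $G$. For $a\geq2$ let $G(a,b)=D(a,b)-F$, which is general of its type. Then:
\begin{itemize}
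\item If $a>b$, both $D(a,b)'$ and $G(a,b)'$ are $D(a-b,b)$, with boundary $(E,H)$. The blow-up has one node for $D(a,b)$ and none for $G(a,b)$.
\item If $a<b$, then $D(a,b)'=D(a,b-a)$ with boundary $(H,F)$, and $G(a,b)'=G(a,b-a)$. There is one node.
\item $D(1,1)'=G$, and there are two nodes.
\end{itemize}
For a single boundary curve we write $\delta(G)$ and $c(G)$. Note that $\delta(G)\equiv d$ and $\delta(D(a,b),E)\equiv ad+1\pmod2$.

\subsection{Tails with $d$ odd}
Let $d$ be odd and $\delta(G)\geq-1$. Put $t=[\delta(G)=-1]$ and $\chi=t\cdot\mathrm{sp}$.

\begin{proposition}\label{odd2}
The marked branch $D=D(a,b)$ has gap at most $1$, and $\delta(D,E)\geq-2$. Moreover:
\begin{itemize}
\item[(i)] $(D,E)$ is rigid iff $t=1$ and $(a,b)$ is special. In this case $c(D,E)=a/b\in\mathbb P^1$.
\item[(ii)] If $a\leq b$, then $\delta(D,E)=-1+[a\text{ odd}]-2[p\mid b]\chi(a,b)$. If $a>b$, then $\delta(D,E)=\delta(D',E)+[b\text{ odd}]$.
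\item[(iii)] If $\delta(D,E)=-2$, then $w_E\neq w_F$. If in addition $\delta(D,F)=-1$, then $\ind_Fw_E$ is non-constant.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $a+b$, for both boundary curves simultaneously. The claim on the gap follows from Corollary \ref{exc}, and the bound on $\delta$ from (ii). If $a$ is even, then $\delta(D,E)$ is odd, and only (ii) needs a proof.

\emph{Case $a=b=1$.} Here $e$ is odd. If $t=1$, the matching rule shows that the value of $s$ at each node lies in $w_H$, so it has index $0$ along the boundary. By Lemma \ref{transfer}(ii), $\delta(D,E)=0$ and $c(D,E)=1$. If $t=0$, no prescribed line matches. Then $\delta(D,E)=0$ and $c(D,E)$ is non-constant.

\emph{Case $a<b$.} For $a$ even, $\delta(D,E)=-1$ by Lemma \ref{transfer}(i). For $a$ odd, (i) and (ii) follow from Lemma \ref{transversal}. Suppose that $\delta(D,E)=-2$. Then $p\mid b$ and $\delta(D',H)=0$, and a lift of $s$ spans $w_E$. No prescribed line at $P'$ matches, so $s(P')\notin w_F$. Lemma \ref{transfer}(ii) yields $w_E\neq w_F$ and $\delta(D,F)=\delta(D',F)+1$. By (i), $\delta(D',F)=-2$ would imply $p\mid a$, which is impossible. Thus $\delta(D,F)\neq-1$, and (iii) holds.

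\emph{Case $a>b$, $b$ even.} Now $e$ is even, and (i), (ii) follow from Lemma \ref{transfer}(i). Let $\delta(D,E)=-2$, and take the section of $\TT|_H(\alpha)$ whose value at $P'$ spans $w_E$. By induction $w_E\neq w_H$. If $\delta(D',H)\geq1$, the matching rule shows that the index of this section at the node is non-constant. If $\delta(D',H)=-1$, its index along $H$ at the node is $-1-\ind_Hw_E$, which is non-constant by induction. Lemma \ref{transfer}(i), applied to $F$, gives (iii).

\emph{Case $a>b$, $b$ odd.} Here $e$ is odd and $\delta(D',H)$ is even. We claim that $s(P')\notin w_E$, and that $\ind_Es(P')$ is non-constant if $\delta(D',E)=-1$. If $\delta(D',H)\geq0$, this holds because no prescribed line at $P'$ matches. If $\delta(D',H)=-2$, then $s(P')$ spans $w_H$, and the claim is (iii) for $(D',H)$. Lemma \ref{transfer}(ii) now gives (ii). For $a$ odd it also shows that either $\delta(D,E)\geq2$, or $\delta(D,E)=0$ with non-constant index. This proves (i), and (iii) is void.
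\end{proof}

\begin{proposition}\label{odd1}
Let $D=G(a,b)$. Then the gap of $D$ is at most $2$, and $\delta(D)\geq-2$.
\begin{itemize}
\item[(i)] $D$ is exceptional iff $b<a$, $p\mid a$ and $\chi(b,a)=1$.
\item[(ii)] For $a$ even, $D$ is rigid iff $\chi(-b,a)=1$. In this case $c(D)=a/b$.
\item[(iii)] For $a$ odd, $\delta(D)=-1$ iff one of the conditions \eqref{cond} holds.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $a+b$. Let first $b>a$. Then $D$ is not exceptional, by Corollary \ref{exc}. For $a$ odd, $\delta(D)=-1$ by Lemma \ref{transfer}(i). For $a$ even we apply Lemma \ref{transversal}.

Now let $a=kb+a'$ with $k\geq1$ and $1\leq a'\leq b$. By Corollary \ref{exc} and Proposition \ref{odd2}(i), $D$ is exceptional iff $t=1$, $(b,a-b)$ is special and $b/(a-b)=-1$. This is (i).

Assume that $b$ is odd, so that $e$ is even. If $D$ is exceptional, then $s(P')\notin w_E$ by the matching rule. Lemma \ref{transfer} and Proposition \ref{odd2}(ii) give
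\begin{equation}\label{d1}
\delta(D)=k-2+[a'\text{ odd}]-2[p\mid b]\chi(a,b)+2[p\mid a]\chi(b,a).
\end{equation}
Let $a$ be even. If $D$ is not exceptional, (ii) follows from Lemma \ref{transfer}(i) and Proposition \ref{odd2}(i), since $(a-b,b)$ is special iff $(a-b,a)$ is. If $D$ is exceptional, then $\delta(D)\geq2$ by \eqref{d1}, and $\chi(-b,a)=0$ by \eqref{both}. So (ii) holds again.

Assume that $b$ is even, so that $e=2\alpha+3$. The branch $C=D-E$ has multiplicity $2\alpha+2$ and transform $G(b,a-b)$. We claim that case (iii) of Lemma \ref{transfer} occurs for $D$ iff $C$ is exceptional. Indeed, in that case some lift of $s$ is not regular along $E=\{x=0\}$. After subtracting an element of $\mm\xi_2$ it has the form $x\xi$, where $\xi\in\Theta(C)$ has multiplicity $\alpha$. So $C$ is exceptional. Conversely, an exceptional $C$ has such a field $\xi$, and $x\xi$ is a lift of $s$ which is not regular.

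By Corollary \ref{exc} and by (ii) for $G(b,a-b)$, the branch $C$ is exceptional iff $p\mid a$ and $\chi(-a,b)=1$. Hence
\begin{equation}\label{d2}
\delta(D)=1-2[p\mid b]\chi(a,b)-2[p\mid a]\chi(-a,b).
\end{equation}
Since $p$ does not divide both $a$ and $b$, the bound $\delta(D)\geq-2$ and statement (iii) can be read off from \eqref{d1} and \eqref{d2}.
\end{proof}

\subsection{Tails with $d$ even}

\begin{proposition}\label{even}
Let $d$ be even and $\delta(G)\geq-2$.
\begin{itemize}
\item[(i)] All $D(a,b)$ and $G(a,b)$ have $\delta\geq-2$ along their boundary curves. They have gap at most $1$, except that $D(1,1)$ is exceptional if $\delta(G)=-2$.
\item[(ii)] $G(a,b)$ is rigid with $c(G(a,b))\neq0$ iff $p\nmid a$ and $G$ is rigid with $c:=c(G)\notin\{0,\infty\}$. In this case $c(G(a,b))=a^2c/(1+abc)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{transversal} it suffices to consider $G(a,b)$ for $a>b$. The multiplicity $e$ is even for all $D(a,b)$ and odd for all $G(a,b)$. At each step below, the gap is given by Corollary \ref{exc} and the values of $\delta$ found before.

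We use the following observation. Let $D=D(a,b)$ with $a>b$. By Lemma \ref{transfer}(i) we have $W(D)=W(D')$, $\delta(D,E)=\delta(D',E)$ and $\delta(D,F)=-1$, and indices along $E$ increase by one. If $\delta(D',H)=-1$, the matching rule shows that the line with index $\gamma$ along $H$ gets the index $\gamma/(1+\gamma)$ along $F$. Represent an index $\gamma$ along the first boundary curve by $(\gamma:1)$, and along the second by $(1:\gamma)$. Then both are transformed by the same linear map $(u,v)\mapsto(u+v,v)$.

\emph{Case $\delta(G)=0$.} All $D(a,b)$ have $\delta=-1$ along $E$ and $F$. For $D(1,1)$, the indices $\gamma_1,\gamma_2$ along $H$ of a section at the two nodes satisfy $\gamma_1+\gamma_2+c=-1$. This says, for $a=b=1$, that the line represented by $(u,v)$ along $F$ is represented along $E$ by
$$(u,v)+c\,(av-bu)\,(a,b).$$
By the observation the same holds for all $(a,b)$. For $G(a,b)$, the matching rule gives $\ind_Hs(P')=-1$. After the linear map this is the vector $(0,1)$, which corresponds to $(a^2c,1+abc)$. By Lemma \ref{transfer}, $\delta(G(a,b))\in\{0,-2\}$ and $c(G(a,b))=a^2c/(1+abc)$. This is zero if $p\mid a$, and an injective function of $c$ otherwise.

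\emph{Case $\delta(G)\geq2$.} Again $\delta=-1$ along $E$ and $F$. By the matching rule, no line of $W(D(1,1))$ has a prescribed pair of indices along $E$ and $F$. By the observation the same is true for all $D(a,b)$. For $G(a,b)$ we have $\ind_Hs(P')=-1$, so $\ind_Es(P')$ is non-constant. Hence $\delta(G(a,b))=0$ and $G(a,b)$ is not rigid.

\emph{Case $\delta(G)=-2$.} We claim that $W(D(a,b))$ contains a distinguished line $w_0$ with the following properties.
\begin{itemize}
\item If $b=1$, then $\delta=1$ and $c=a$ along $E$, and $w_E=w_0$. If $b>1$, then $\delta=-1$ along $E$ and $\ind_Ew_0=a/b$. The symmetric statements hold along $F$.
\item If $a,b>1$, no line other than $w_0$ has a prescribed pair of indices along $E$ and $F$.
\end{itemize}
For $D(1,1)$ the gap is $2$ and $s$ takes values in $w_H$ at both nodes. So the claim holds by Lemma \ref{transfer}(ii), with $w_0$ spanned by $\xi_2$. For the induction step let $a>b$. If $a-b>1$, we use the observation. If $a-b=1$, then $\delta(D',H)=1$ and $c(D',H)=b$. By the matching rule, $w_0=w_H$ matches the line with index $-1-b$ along $H$ at the node, and no other prescribed lines match. This gives $\ind_Fw_0=b/a$ and proves the claim.

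Now apply the matching rule to $G(a,b)$. If $b/(a-b)=-1$, that is $p\mid a$, then $s(P')$ spans $w_0$, and Lemma \ref{transfer} gives $\delta=0$ and $c=1+(a-b)/b=0$. Otherwise $s(P')$ lies neither in $w_0$ nor, when $b>1$, in a line with prescribed index along $E$. By Lemma \ref{transfer}(ii), either $\delta=2$, or $\delta=0$ and the index is non-constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtau}]
By semicontinuity the minimum is attained by a general branch $C$. Let $G_{g+1}$ be an ordinary double point, and let $G_i=G(a_i,b_i)$, formed with the tail $G_{i+1}$, for which $d=n_{i+1}$. Then $G_1$ is $C$ together with a transversal line, and $G_2,\dots,G_g$ occur among the $D_j$.

By Propositions \ref{odd2}--\ref{even} and descending induction on $i$, all $D_j$ have gap at most $2$, and $t_i=[\delta(G_i)=-1]$ for $i>h$. Since $\tau(G_{g+1})=0$, Lemma \ref{tau} reduces us to showing that exactly $\varepsilon(\Gamma,p)$ of the $D_j$ are exceptional. Each pair has two points at which this can happen.

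The \emph{tangent point} of the $i$-th pair carries $G(a_i,b)$ with $b\equiv b_i \bmod a_i$ and $b<a_i$. It is exceptional iff $i\geq h$, $p\mid a_i$ and $\chi_i(b_i,a_i)=1$. These points give the sum in \eqref{eps}.

The \emph{starting point} of the $i$-th pair is $P_0$ if $i=1$, and the point whose blow-up gives $G_i$ if $i\geq2$. It is exceptional iff $c(G_i)=\infty$. This follows from Corollary \ref{exc}, together with Lemma \ref{transversal} for $i=1$. It requires $i\leq h$. If $\chi_h(-b_h,a_h)=0$, then $G_h$ is not rigid, and by Proposition \ref{even}(ii) no starting point is exceptional. Otherwise $c(G_i)=A_i/N_i$ for $i=h,h-1,\dots$, until one of the values $0,\infty$ is reached, and after that the value $\infty$ does not occur. If $0$ is reached, then $p\mid A_i$ and $p\nmid N_i$, and the same holds for all smaller indices. Hence exactly one starting point is exceptional if $p\mid N_1\cdots N_h$, and none otherwise.
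\end{proof}

\subsection{Separability}
Let $C$ be general and let $Y$ be its minimal embedded resolution. Let $E_j\subset Y$ be the strict and $E_j^*$ the total transform of the exceptional line of $P_j$. Let $\TT_Y$ be the bundle of fields tangent to the reduced total transform of $C$, and let $P_l$ be the point carrying $D(1,1)$ for the first pair. Write $\alpha_j$ for the number $\alpha$ of $D_j$, and $\eta_j=[D_j\text{ is exceptional}]$, so that $\alpha_j=\lfloor e_j/2\rfloor-1-\eta_j$. Put
$$Z=\sum\alpha_jE_j^*,\qquad Q_0=\sum\eta_jE_j^*.$$

\begin{lemma}\label{coh}
We have $H^0(\TT_Y(-Z))=\Theta(C)$ and $h^1(\TT_Y(-Z))=\sum\eta_j$. The map $H^1(\TT_Y(-Z-Q_0))\to H^1(\TT_Y(-Z))$ is zero.
\end{lemma}

\begin{proof}
We prove the corresponding statements for all $D_j$ by descending induction, and write the step from $D_1$ to $D_0$. By the first statement for $D_1$, the direct image of $\TT_Y(-Z)$ on $X$ is $\TT(-\alpha_0H)$. This sheaf has $\Theta(D_0)$ as its module of sections, since $\TT|_H(j)$ has no sections for $j<\alpha_0$. Its $H^1$ has dimension $\eta_0$, so the second statement follows from the Leray sequence. Finally $H^1(\TT(-(\alpha_0+\eta_0)H))=0$. Hence $H^1(\TT_Y(-Z-\eta_0E_0^*))$ is isomorphic to the corresponding group for $D_1$. Our map factors through this group, and the first factor is zero by induction.
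\end{proof}

\begin{proposition}\label{Q}
Let $\Gamma$ be as in Theorem \ref{thmmod}. Then $Z\geq0$, and there is an effective exceptional divisor $Q$ with the following properties: the map $H^1(\TT_Y(-Z-Q))\to H^1(\TT_Y(-Z))$ is zero, and $Z-Q$ has non-negative coefficients along $E_l,\dots,E_L$.
\end{proposition}

\begin{proof}
The coefficient of $E_i$ in $\sum k_jE_j^*$ is $\sum_{j\leq i}k_j\mu_j$, where $\mu_0\geq\dots\geq\mu_i=1$ are the multiplicities of a branch transversal to $E_i$. So the divisor is effective if all partial sums of the $k_j$ are non-negative. For $Z-Q_0$ we have $k_j=\lfloor e_j/2\rfloor-1-2\eta_j$. This is negative only at exceptional points with $e_j=4$, where $k_j=-1$, or with $e_j=2$, where $k_j=-2$. By \eqref{both} and the proof of Theorem \ref{thmtau}, the tangent point and the starting point of one pair are not both exceptional.

Assume first that we are not in the case $v_0=4$, $\eta_0=1$. We take $Q=Q_0$. Let $g\geq2$. We show that the negative terms are compensated by disjoint sets of earlier terms.
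\begin{itemize}
\item An exceptional starting point with $e_j=4$ belongs to the last pair, and $a_g=2$. It is then the only exceptional point, and $k_0\geq1$.
\item An exceptional tangent point with $e_j=4$ has $m_j=3$. The branch has multiplicity at least $4$ at the starting point of the same pair, which contributes at least $1$.
\item An exceptional tangent point with $e_j=2$ belongs to the last pair, and $a_g\geq3$. The starting point of this pair has $e=a_g+2$. It contributes at least $1$, and at least $2$ if $a_g\geq4$. If $a_g=3<b_g$, then $G_g$ contributes another $1$. If $(a_g,b_g)=(3,1)$, then $t_g=0$. So the previous pair has no exceptional point, and its starting point contributes at least $2$.
\end{itemize}
Thus $Z\geq Q_0\ge0$.

Let $g=1$. A negative term can occur only at the tangent point. Since $\Gamma\neq\langle3,4\rangle$, it is preceded by a positive term at a point of multiplicity $v_0$. As all $\alpha_j\geq-1$, this gives $Z\geq0$. The coefficient $\sum k_jm_j$ of $E_l=E_L$ is at least $v_0-3\geq0$.

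Now let $v_0=4$ and $\eta_0=1$. Then $P_0$ is the only exceptional point, so $Z\geq0$ and $h^1(\TT_Y(-Z))=1$. Put $Z'=\sum(e_j-3)E_j^*$. Then $\TT_Y^\vee\otimes\omega_Y\cong\TT_Y(-Z')$. Let $Q$ be the positive part of $Z'-2Z$; it contains $E_0$. By Serre duality on $Q$, the space $H^1(\TT_Y(-Z)|_Q)$ is dual to $H^0(\TT_Y(Z-Z'+Q)|_Q)$, and $\xi_1\in\Theta(C)$ gives a non-zero element of the latter. So the surjection $H^1(\TT_Y(-Z))\to H^1(\TT_Y(-Z)|_Q)$ is injective, which is the first property of $Q$.

For the second we must check that $3Z-Z'=\sum(3\alpha_j-e_j+3)E_j^*$ has non-negative coefficients along $E_l,\dots,E_L$. Its only negative term is $-E_0^*$, and a non-exceptional point with $e_j=4$ gives the term $2E_j^*$. If $g=1$, then $v_1\equiv3\pmod4$. The tangent point has $e_j=4$ and $m_j=3$, so the coefficient of $E_l$ is at least $-4+6$. If $g=2$, then $e_l=4$, and the coefficient of $E_l$ is at least $-2+2$. The later coefficients are sums of non-negative terms.
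\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmod}]
Let $f$ be the equation of a general branch $C$, and let $j(f)$ be its Jacobian ideal. By Lemma \ref{coh}, Proposition \ref{Q} and Lemma \ref{integrate}, every field in $\Theta(C)$ vanishes at the origin and is tangent to a formal family of automorphisms of $(R,\mm)$ which preserve $C$.

Let $k$ be large. The Lie algebra of the stabilizer of the $k$-jet of $f$ consists of the jets of pairs $(\xi,u)$ with $\xi(0)=0$ and $\xi f+uf\in\mm^{k+1}$. As $\mm^{\tau}\subset\langle f\rangle+j(f)$, where $\tau=\tau(C)$, such a pair is the sum of one with $\xi f+uf=0$ and one with coefficients in $\mm^{k+1-\tau}$. The first is tangent to a formal arc in the stabilizer, as we have just seen. The second is tangent to a straight line in the stabilizer, since the non-linear terms lie in $\mm^{k+1}$. Hence the stabilizer is smooth, and the orbit map is separable.

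The orbit therefore has the same codimension in the jet space as $\langle f\rangle+\mm j(f)$. This codimension is $\tau+2$, because all fields in $\Theta(C)$ vanish at the origin. Subtracting the codimension \eqref{codim} of $\mathcal E$ and using Theorem \ref{thmtau}, we obtain the formula.
\end{proof}

\appendix
\section{}
\subsection{Families of marked branches}\label{A1}
Fix a type and a boundary $B$. The sequences $P_0,\dots,P_N$ of infinitely near points with the prescribed incidences form a smooth irreducible variety $T_N$. Indeed, each point is either determined by its predecessors or varies in an open subset of a line.

Let $N$ be so large that the sequence resolves the marked branch. The equations of the branches of our type through a given sequence form an open subset of a complete ideal. By the Hoskin--Deligne formula \cite[Ch.~14]{HS06} this ideal has colength $\sum_{j\leq N}\binom{m_j+1}2$. Hence the jets of the equations are parametrized bijectively by an open subset of a vector bundle over $T_N$. For $B=0$ we have $\dim T_L=\sum_{j=1}^L(2-e_j+m_j)$. So $\mathcal E$ is irreducible, and its codimension in $R/\mm^{k+1}$ is
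\begin{equation}\label{codim}
2+\sum_{j=0}^L\Big(\tbinom{m_j}2+e_j-2\Big).
\end{equation}

By Lemma \ref{tau}, $\tau(D)$ is bounded on each type. Two branches through the same point of $T_N$ have equations which agree, up to a unit, to an order tending to infinity with $N$. By finite determinacy \cite{BGM12}, for large $N$ the isomorphism class of $D$ depends only on its point in $T_N$. The invariants of Section 2 are computed by linear algebra from finite jets, so they are constructible functions on $T_N$. A property holds for \emph{general} $D$ if it holds on a dense open subset of $T_N$.

The linear maps preserving $B$, taken to be a union of axes, permute the admissible tangent directions transitively. For a fixed direction, blowing up identifies the sequences for $D$ with those for $D'$. So $D'$ is general if $D$ is. Moreover, if $D$ lies in a given open subset of $T_N$, then so do its regluings with general $z_k$, because $z=0$ gives $D$. Consequently, a constructible property which holds after a general regluing of a general $D$ holds for general $D$.

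\subsection{Integration of vector fields}
We keep the notation $Y$, $\TT_Y$, $E_j$, $l$ of Section 3.3.

\begin{lemma}\label{integrate}
Let $Z$ and $Q$ be effective exceptional divisors with the two properties stated in Proposition \ref{Q}. Then every $\xi\in H^0(\TT_Y(-Z))$ extends to an automorphism $\mathrm{id}+\epsilon\xi+\cdots$ of $R[[\epsilon]]$ over $K[[\epsilon]]$ which preserves $C$ and the origin.
\end{lemma}

\begin{proof}
Consider automorphisms $\varphi$ of open subsets of $Y$ over $K[\epsilon]/\epsilon^n$ which are the identity modulo $\epsilon$. Call $\varphi$ \emph{admissible} if the coefficients of $\varphi(u)-u$ and $\varphi(v)/v-1$ lie in $\OO(-Z)$, for all functions $u$ and all local equations $v$ of components of the total transform. It suffices to extend a global admissible $\varphi$ from $\epsilon^n$ to $\epsilon^{n+1}$, for $n\geq2$.

Locally, choose coordinates adapted to the normal crossing divisor, and extend their images with coefficient zero at $\epsilon^n$. By Taylor expansion, the coefficients of $\epsilon^n$ in the extended $\varphi(u)$ and $\varphi(v)/v$ are then combinations of products of at least two sections of $\OO(-Z)$. So they lie in $\OO(-2Z)$. The local extensions with this property form a torsor under $\TT_Y(-2Z)$. The image in $H^1(\TT_Y(-Z))$ of its class $o$ is the obstruction to a global admissible extension.

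Choose coordinates $x,y$ of $R$ with values $v_0,v_1$ on $C$. Near $E_0\cup\dots\cup E_{l-1}$ the surface $Y$ is toric, and its charts have Laurent monomials in $x,y$ as coordinates. Extend $\varphi(x)$ and $\varphi(y)$ with coefficient zero at $\epsilon^n$. Expanding the images of these monomials shows that this gives a section of the torsor near $E_0\cup\dots\cup E_{l-1}$. Hence $o$ comes from $H^1(\TT_Y(-2Z-Q'))$ for every effective $Q'$ supported on these curves. By assumption we can choose $Q'$ with $2Z+Q'\geq Z+Q$. So the obstruction vanishes.
\end{proof}

\end{document}
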